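# The Exact Capacity of Gaussian Energy Harvesting Channels with Small Batteries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Shannon capacity of the Gaussian channel whose transmitter is powered by i.i.d. energy arrivals through a finite battery. Only multi-letter expressions and approximations have been available for this channel. We determine its capacity exactly in a low-battery regime. When only the transmitter observes the arrivals, antipodal signaling that drains the battery in every slot achieves capacity under an explicit condition, which allows battery sizes up to twice the noise variance. For battery sizes up to one eighth of the noise variance, we find the necessary and sufficient condition for every nondegenerate arrival distribution. This scheme is optimal for all sufficiently small batteries if and only if the arrivals have a finite moment of order $-1/2$. When the receiver also observes the arrivals, the capacity equals the maximum throughput of an online power control problem, in a regime that extends beyond the range where the greedy policy is optimal. Feedback does not increase any of these capacities.

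## I. Introduction

Energy harvesting communication has been studied through two formulations. Power control takes a rate function as given and maximizes the long-term throughput. The information-theoretic formulation imposes the battery constraint on every transmitted symbol and asks for the Shannon capacity. For the Gaussian channel, the capacity is known when the battery is unlimited [2] and when there is no battery [3]. If every arrival fills the battery, the problem reduces to Smith's amplitude-constrained channel [4]. The remaining cases have been open. Multi-letter characterizations appear in [5]–[8], and constant-gap approximations in [5], [9]. In particular, [5] determines the capacity to within $3.85$ bits, and places it within $1.05$ bits of the maximum throughput when the receiver observes the arrivals. For the noiseless binary channel with a unit battery, the capacity can be computed to any precision [10], [11]. We know of no exact evaluation for the Gaussian channel in which the battery is finite and larger than the smallest possible arrival.

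On the power control side, Wang, Zibaeenejad, Jing, and Chen [1] proved that the greedy policy is throughput-optimal exactly when the battery size is below a threshold. We show that the Shannon capacity also admits an exact solution for small batteries. This requires a different converse. A code can move energy between slots in a message-dependent way, and the information carried by a slot is a nonlinear functional of the law of its input.

From [1] we take the idea of certifying a candidate policy instead of solving a dynamic program. We apply it to the dual upper bound on capacity, whose formulation as a Markov decision process is due to [12], [13]. The certificate rests on a convexity property of the output entropy, and on potential functions that charge the gain from varying the signal energy against the energy lost to overflow.

Section II gives the model and the results, and Section III proves them. Section IV treats specific arrival distributions, and Section V concludes. Logarithms are natural. We write $\mathbb E[W;\mathcal E]$ for $\mathbb E[W\mathbf 1_{\mathcal E}]$, $x^\pm$ for $\max\{\pm x,0\}$, and $\varphi$ for the standard normal density, and we set $1/0=\infty$.

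## II. Main Results

The arrivals $X_1,X_2,\dots$ are i.i.d. copies of a nonnegative random variable $X$ that is not almost surely constant. The battery has size $c>0$. As in [1], [5], energy is stored before it is used. The channel is
$$Y_t=S_t+Z_t,\qquad S_t^2\le B_t=\min\{L_{t-1}+X_t,c\},\qquad L_t=B_t-S_t^2,$$
where $L_0=0$ and the $Z_t$ are i.i.d. copies of $Z\sim\mathcal N(0,1)$, independent of everything else. The input $S_t$ is a function of a uniform message $M$ and of $X^t=(X_1,\dots,X_t)$. The capacity is denoted by $C(c)$ if the decoder observes only $Y^n$, and by $C_{\rm R}(c)$ if it observes $(Y^n,X^n)$.

All our converses allow $S_t$ to depend on $Y^{t-1}$ as well. Hence every capacity determined below is also the capacity with noiseless feedback.

Let $\hat X=\min\{X,c\}$ and $A=\sqrt{\hat X}$, and let $U$ be an independent uniform sign. *Greedy antipodal signaling* sends $S_t=U_t\sqrt{B_t}$, where $(U_t)$ is a binary codeword. It empties the battery in every slot and so creates a memoryless channel. Therefore
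$$C(c)\ge\underline C(c)\triangleq I(U;UA+Z)=\int p_A(y)\log\frac{p_A(y)}{q(y)}\,dy,$$
where $p_S(y)=\mathbb E[\varphi(y-S)]$ for any random variable $S$, and $q(y)=\frac12(p_A(y)+p_A(-y))$. Define
$$T(c)\triangleq\sqrt c\;\mathbb E[X^{-1/2};X<c],\qquad \chi(c)\triangleq c\,\mathbb E[\operatorname{sech}^2(\sqrt c\,Z)].$$
Both functions are nondecreasing. We have $\chi(c)\le c$, $\chi(1)\approx0.606$, and $\chi(2)\approx0.96$.

**Theorem 1 (Exact Capacity).** *If $c\le2$ and*
$$T(c)\le\tfrac23\,(1-\chi(c)),\tag{1}$$
*then $C(c)=\underline C(c)$.*

*Proof:* See Section III-B. ∎

To locate the exact boundary of this phenomenon, let
$$i(a)\triangleq\mathbb E\left[\log\frac{p_A(a+Z)}{q(a+Z)}\right],\qquad j(a)\triangleq i'(a),\qquad \lambda(x)\triangleq\frac{d}{dx}i(\sqrt x)=\frac{j(\sqrt x)}{2\sqrt x}.$$
These functions depend on $c$ and on the law of $X$. We will see that $j>0$, so $\lambda(0)=\infty$.

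**Theorem 2 (Necessary and Sufficient Condition).** *Let $c\le\frac18$. Then $C(c)=\underline C(c)$ if and only if*
$$\lambda(c)\ge\mathbb E[\lambda(X);X<c].\tag{2}$$

**Remark 1.** Theorem 1 of [1] concerns an increasing concave reward $r$ whose derivative is continuous and is not almost surely constant at $X$. It states that the greedy policy is throughput-optimal if and only if
$$r'(c)\ge\mathbb E[r'(X);X<c].\tag{3}$$
Condition (2) has the same form, with reward $i(\sqrt x)$. Power control with this reward gives only a lower bound on $C(c)$. The substance of Theorem 2 is the converse over all codes.

*Proof:* See Sections III-C and III-D. ∎

Let $c^\dagger$ be the supremum of those $c$ for which $C=\underline C$ throughout $(0,c]$, with $\sup\emptyset=0$.

**Proposition 1 (Threshold $c^\dagger$).**

1. *If $\mathbb E[X^{-1/2}]<\infty$, then $c^\dagger>0$. Otherwise $C(c)>\underline C(c)$ for every $c>0$.*
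2. *Let $c\le\frac18$. Then $C(c)=\underline C(c)$ if $T(c)\le1-\frac85c$, and $C(c)>\underline C(c)$ if $T(c)>1$.*

*Proof:* See Section III-E. ∎

Now let the receiver observe the arrivals. Define
$$r(g)\triangleq I(U;\sqrt g\,U+Z)=g-\mathbb E[\log\cosh(g+\sqrt g\,Z)].$$
By [14], $2r'(g)$ is the minimum mean-square error in estimating $U$ from $\sqrt g\,U+Z$. Thus $r$ is increasing and strictly concave, and $r'(g)\le1/(2(1+g))$.

An online policy spends an energy $G_t\le B_t$ that is a function of $X^t$. Let $\gamma^*(c)$ be the supremum of $\liminf_n\frac1n\sum_{t\le n}\mathbb E[r(G_t)]$ over such policies. This is the maximum throughput of [1], [15] for the reward $r$.

**Theorem 3 (Capacity Equals Throughput).** *We have $C_{\rm R}(c)=\gamma^*(c)$ in each of the following cases.*

1. *$\mathbb P(X<c)\le1-\chi(c)$. In this case $C_{\rm R}(c)=\mathbb E[r(\hat X)]$.*
2. *$\mathbb P(X\in J)\ge f_0|J|$ for every interval $J\subset(0,c)$, where*
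$$f_0\ge\frac{2c^2}{3r'(c)}.\tag{4}$$

**Remark 2.** For every arrival distribution, case 1 applies to all sufficiently small $c$. In case 2, Remark 1 shows that $C_{\rm R}(c)=\mathbb E[r(\hat X)]$ if and only if (3) holds. Section IV gives examples in which (4) holds and (3) fails. In those examples the capacity-achieving scheme does store energy.

*Proof:* See Section III-F. ∎

## III. Proofs

### A. Preliminaries

Put $b=\sqrt c$, $\alpha=A/b$, and $\Delta=1-\mathbb E[\alpha]$. Since $1-\alpha\le1/(4\alpha)$,
$$\Delta\le T(c)/4.\tag{5}$$
Define the posterior means
$$m_+(y)=\mathbb E[A\mid A+Z=y],\qquad m_0(y)=\mathbb E[UA\mid UA+Z=y],$$
and let
$$\xi(a)=\mathbb E[m_+(a+Z)],\qquad\zeta(a)=\mathbb E[m_0(a+Z)],\qquad k(a)=-\mathbb E[\log q(a+Z)].$$
We have $(\log p_A)'(y)=m_+(y)-y$ and $(\log q)'(y)=m_0(y)-y$. Hence
$$j=\xi-\zeta,\qquad k'(a)=a-\zeta(a).\tag{6}$$

**Lemma 1.** *For $a\ge0$:*

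- *(a) $0\le\xi(a)\le b$, $\;0\le\xi'(a)\le c/4$, and $\xi(b)\ge(1-\Delta)b$;*
- *(b) $0\le\zeta(a)\le\chi(c)a$, $\;0\le\zeta'(a)\le c$, and $|\zeta''(a)|\le2c^2a$;*
- *(c) $j(a)>0$ and $j'(a)\le b\,j(a)$.*

*Proof:* See Appendix A. ∎

Let $F(S)\triangleq D(p_S\|q)$, so that $F(A)=\underline C(c)$.

**Lemma 2.** *Let $c\le2$, and let $S\in[0,b]$ be jointly distributed with $A$. Then*
$$F(S)-\underline C(c)\le\mathbb E[R(A,S)]-\tfrac12\left(1-\tfrac c2\right)\left(1-\tfrac c4\right)\operatorname{Var}(S-A),$$
*where $R(a,s)=j(a)(s-a)+k(s)-k(a)-k'(a)(s-a)$.*

*Proof:* See Appendix B. ∎

**Lemma 3.** *Suppose that there is a bounded measurable function $\Phi$ on $[0,c]$ such that*
$$F(S)+\mathbb E[\Phi(B-S^2)]\le\underline C(c)+\Phi(\ell)\tag{7}$$
*for every $\ell\in[0,c]$ and every function $S$ of $X$ with $0\le S\le\sqrt B$, where $B=\min\{\ell+X,c\}$. Then $C(c)=\underline C(c)$.*

*Proof:* First, $F(S)\le F(|S|)$. (This is an elementary case of the entropy contraction theorem of [16].) Indeed, for $y\ge0$ the pairs $(p_S(y),p_S(-y))$ and $(p_{|S|}(y),p_{|S|}(-y))$ have the same sum, and the entries of the second pair are at least as far apart. The claim follows because $q$ is even and $u\log u$ is convex. So (7) also holds for inputs of either sign.

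Now take any code and let $\mathcal H_t=(M,X^{t-1},Y^{t-1})$. Given $\mathcal H_t$, the leftover $L_{t-1}$ is fixed, $X_t$ has the law of $X$, and $S_t$ is a function of $X_t$. Therefore
$$I(M;Y_t|Y^{t-1})\le I(M,X^{t-1};Y_t|Y^{t-1})\le\mathbb E\big[D(P_{Y_t|\mathcal H_t}\|q)\big]\le\underline C(c)+\mathbb E[\Phi(L_{t-1})-\Phi(L_t)].$$
Summing gives $I(M;Y^n)\le n\underline C(c)+2\sup|\Phi|$, and Fano's inequality completes the proof. ∎

### B. Proof of Theorem 1

By (1), $A>0$ almost surely. By (6),
$$R(a,s)=\xi(a)(s-a)+\tfrac12(s-a)^2-\int_a^s\zeta(u)\,du.$$
Let $\beta=\frac12(1-\chi(c))-\Delta$. By (1) and (5), $T(c)/2\le\beta\le\frac12$ and $1-\Delta\ge c/4$. Lemma 1(a) then gives, for $a\in[0,b]$,
$$\xi(a)\ge(1-\Delta)b-\tfrac c4(b-a)\ge(1-\Delta)a.$$
For $0\le s\le a$, Lemma 1(b) and $a(a-s)\le a^2-s^2$ yield
$$R(a,s)\le-\tfrac12(1-\chi(c))(a^2-s^2)+(a-\xi(a))(a-s)\le-\beta(a^2-s^2).$$
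For $s\ge a>0$,
$$R(a,s)\le b(s-a)+\tfrac12(s-a)^2\le\frac b{2a}(s^2-a^2).$$
Since $\beta\le b/(2A)$ and $S^2\le B$, in both cases
$$R(A,S)+\beta(B-S^2)\le\frac b{2A}(B-A^2)\le\frac{b\,\ell}{2A}\mathbf 1_{\{X<c\}}.$$
The last expression has mean $\ell\,T(c)/2\le\beta\ell$. By Lemma 2, (7) holds with $\Phi(\ell)=\beta\ell$. ∎

### C. Proof of the "Only If" Part of Theorem 2

Let $\bar x\in(0,c]$ be the essential supremum of $\hat X$. We first prove, for every $c>0$, that
$$\mathbb E[\lambda(X);X<c]>\lambda(\bar x)\quad\Longrightarrow\quad C(c)>\underline C(c).\tag{8}$$
The scheme is the two-slot perturbation of [1], combined with a mismatched decoding metric.

For any bounded $S\ge0$ independent of $U$, the auxiliary posterior $p_A(uy)/(2q(y))$ gives
$$I(U;US+Z)\ge\mathbb E[i(S)].$$
Fix $0<\epsilon<\epsilon_0<\bar x/2$ and let $\mathcal E=\{\hat X_1>\bar x-\epsilon_0\}$. In each pair of slots, send independent signs with energies
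$$G_1=\hat X_1-\epsilon\mathbf 1_{\mathcal E},\qquad G_2=\min\{\hat X_2+\epsilon\mathbf 1_{\mathcal E},c\}.$$
The battery is empty after each pair, so the pairs form a memoryless channel. Consequently
$$2C(c)\ge I(U_1;Y_1)+I(U_2;Y_2)\ge\mathbb E\big[i(\sqrt{G_1})+i(\sqrt{G_2})\big].$$
Subtract $2\underline C(c)=2\mathbb E[i(A)]$ from the right side and divide by $\epsilon$. Since $i$ is increasing, Fatou's lemma applies to the second slot. The lower limit as $\epsilon\downarrow0$ is thus at least
$$\mathbb P(\mathcal E)\big(\mathbb E[\lambda(X);X<c]-\mathbb E[\lambda(\hat X_1)\mid\mathcal E]\big).$$
Under the hypothesis of (8), this is positive for small $\epsilon_0$. This proves (8).

Suppose now that $c\le\frac18$ and (2) fails. If $\bar x=c$, then (8) applies directly. If $\bar x<c$, note that $(\log(j(a)/a))'\le b-1/a<0$ on $(0,b]$ by Lemma 1(c). So $\lambda$ is strictly decreasing. As $X$ is not constant, $\mathbb E[\lambda(X);X<c]=\mathbb E[\lambda(X)]>\lambda(\bar x)$, and (8) applies again. ∎

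### D. Proof of the "If" Part of Theorem 2

Define
$$w=\frac{\lambda(\hat X)}{\lambda(c)}=\frac{j(A)}{\alpha\,j(b)},\qquad\kappa=\frac{j(b)}b,\qquad\nu=\min_{[0,b]}\zeta',\qquad\delta=\mathbb P(\alpha=1).$$
Condition (2) reads
$$\mathbb E[w;\alpha<1]\le1.\tag{9}$$

*Step 1: Consequences of (9).* By Lemma 1(c), $j(A)\ge e^{-c}j(b)\ge\frac78j(b)$. Hence $T(c)\le\frac87$, and $\Delta\le\frac27$ by (5).

By Lemma 1(b), $\zeta'\le\nu+c^3$ on $[0,b]$. The derivative $m_0'(y)=\operatorname{Var}(UA\mid UA+Z=y)$ is even and at most $c$, and $|m_0(y)|\le c|y|$. It follows that
$$\mathbb E[\zeta'(A)]=\mathbb E[A^2]-\mathbb E[m_0(UA+Z)^2]\ge c(1-\Delta)^2-c^2(1+c).$$
Therefore $\nu\ge c\left(\frac{25}{49}-\frac18-\frac1{32}\right)>\frac c4$, and $j'=\xi'-\zeta'\le0$ on $[0,b]$. We conclude that
$$w\ge1/\alpha,\qquad T(c)\le1,\qquad\Delta\le\tfrac14,\qquad\Delta\le\delta.\tag{10}$$
The last inequality holds because $\delta\ge\mathbb E[w;\alpha<1]-\mathbb P(\alpha<1)=\mathbb E[w-1]\ge\mathbb E[1-\alpha]$. Finally, $\kappa=(\xi(b)-\zeta(b))/b$ satisfies
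$$\kappa\ge1-\Delta-\nu-c^3,\qquad\kappa\ge1-\Delta-c\ge\tfrac58.\tag{11}$$

*Step 2: Normalization.* In the setting of Lemma 3, put
$$x=\ell/c,\qquad\sigma=S/b,\qquad v=\sigma-\alpha,\qquad e_x=\min\{x,1-\alpha^2\},\qquad x'=\alpha^2+e_x-\sigma^2\in[0,1].$$
Here $e_x$ is the part of the normalized leftover that survives overflow, and $x'$ is the new normalized leftover.

Apply Lemma 2, using $k''\le1-\nu$, $\;(1-\frac c2)(1-\frac c4)\ge1-c$, and $2\alpha v=\sigma^2-\alpha^2-v^2$. This gives $\frac2c(F(S)-\underline C(c))\le\Psi$, where
$$\Psi\triangleq\kappa\mathbb E[w(\sigma^2-\alpha^2)]-\kappa\mathbb E[wv^2]+(1-\nu)\mathbb E[v^2]-(1-c)\operatorname{Var}v.$$
By Lemma 3, it suffices to find a bounded function $\phi$ on $[0,1]$ such that
$$\Psi+\mathbb E[\phi(x')]\le\phi(x)\tag{12}$$
for all $x$ and all feasible $\sigma$. The choice of $\phi$ depends on how often an arrival fills the battery.

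*Step 3: The case $\delta\ge\frac1{25}$.* Let $\eta=c\Delta+c^3$. By (10) and (11), $4\eta\le\kappa$. Also
$$5\eta\le\tfrac58\delta+\tfrac5{512}\le\tfrac78\delta\le(1-c)\delta.$$
The last two terms of $\Psi$ sum to $(1-c)(\mathbb Ev)^2+(c-\nu)\mathbb E[v^2]$. We have $\mathbb E[v^2]\le\mathbb E[wv^2]$. Since $1/w\le\alpha$, and $v^+=0$ when $\alpha=1$, the Cauchy–Schwarz inequality gives
$$(\mathbb Ev)^2\le(\mathbb Ev^+)^2+(\mathbb Ev^-)^2\le(1-\Delta-\delta)\,\mathbb E[w(v^+)^2]+(1-\Delta)\,\mathbb E[w(v^-)^2].$$
By (11), the resulting coefficient of $\mathbb E[w(v^-)^2]$ is at most $\eta$. That of $\mathbb E[w(v^+)^2]$ is at most $\eta-(1-c)\delta\le-4\eta$. Hence $\Psi\le\mathbb E[K_\alpha(\sigma^2)]$, where
$$K_\alpha(u)=w\Big[\kappa(u-\alpha^2)-4\eta\big((\sqrt u-\alpha)^+\big)^2+\eta\big((\sqrt u-\alpha)^-\big)^2\Big].$$

Take $\phi(x)=\mathbb E[K_\alpha(\alpha^2+e_x)]$. On $[\alpha^2,1]$, the slope of $K_\alpha$ is $w[\kappa-4\eta(1-\alpha/\sqrt u)]$. It lies between $\kappa w\alpha\ge\kappa$ and $\kappa w$. So, by (9), $\phi$ is nondecreasing and $\kappa$-Lipschitz, with $\phi(0)=0$. Moreover, $\sqrt{\alpha^2+e_x}-\alpha\ge e_x/2$, and $\kappa u-\eta u^2$ increases on $[0,1]$. Using (9) again,
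$$\phi(x)\le\kappa x-\eta x^2.\tag{13}$$

We claim that, pointwise,
$$K_\alpha(\sigma^2)+\phi(x')\le K_\alpha(\alpha^2+e_x).\tag{14}$$
If $\sigma\ge\alpha$, the slope bounds give $K_\alpha(\alpha^2+e_x)-K_\alpha(\sigma^2)\ge\kappa x'\ge\phi(x')$.

If $\sigma<\alpha$, let $z=\alpha^2-\sigma^2$. Then $z\ge\alpha|v|\ge v^2$ and $x'=e_x+z$. We have $\phi(x')\le\kappa e_x+\phi(z)$ and $K_\alpha(\alpha^2+e_x)\ge\kappa e_x$. It remains to observe that, by (13),
$$K_\alpha(\sigma^2)+\phi(z)\le-\kappa(w-1)z+\eta(wv^2-z^2)\le\big[-\kappa(w-1)+\eta(w-\alpha^2)\big]v^2\le0.$$
The last step uses $w-\alpha^2\le(w-1)+2(1-\alpha)\le3(w-1)$ and $3\eta\le\kappa$. This proves (14). Taking expectations gives (12).

*Step 4: The case $\delta<\frac1{25}$.* Now let $\eta=\Delta+c^3$. By (10) and (11),
$$\eta<0.043,\qquad\kappa>0.83,\qquad1-\nu-\kappa\le\eta.$$
Put $d=1-\alpha$ and $\tau=\mathbb Ev$, and define
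$$\Gamma(x)=\mathbb E[we_x],\qquad\Omega(x)=x-\Gamma(x),\qquad\phi(x)=\kappa\Gamma(x)+\tfrac\eta4x^2.$$
By (9), $\Omega$ is nonnegative, convex, nondecreasing, and $1$-Lipschitz. Since $w\ge1$ and $1-\alpha^2\le2d$, we also have
$$\Omega(x)\ge\mathbb E[w(x-e_x);\alpha<1]\ge\mathbb E[(x-2d)^+;\alpha<1].\tag{15}$$
Let
$$\Lambda_1=\mathbb E[(w-1)x'],\qquad\Lambda_2=\mathbb E[\Omega(x')],\qquad\Lambda=\Lambda_1+\Lambda_2.$$
The quantity $\Lambda_1$ is the cost of withholding energy when it is scarce, and $\Lambda_2$ accounts for the subsequent overflow.

From $w\ge1$ we obtain
$$\Psi\le\kappa\Gamma(x)-\kappa\mathbb E[wx']+\eta\tau^2-(1-c-\eta)\operatorname{Var}v.$$
Also $v^+\le e_x/(2\alpha)\le we_x/2$, so $\tau^+\le x/2$. Therefore
$$\Psi+\mathbb E[\phi(x')]-\phi(x)\le-\kappa\Lambda+\tfrac\eta4\mathbb E[x'^2]+\eta(\tau^-)^2-(1-c-\eta)\operatorname{Var}v.\tag{16}$$
We bound the two positive terms in turn.

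Since $x'\le2d+2v^-$, we have $x'^2\le2dx'+\frac12x'^2+2(v^-)^2$. Together with $w-1\ge d$ and $\mathbb E[(v^-)^2]\le\operatorname{Var}v+(\tau^-)^2$, this yields
$$\mathbb E[x'^2]\le4\Lambda_1+4\operatorname{Var}v+4(\tau^-)^2.\tag{17}$$

Next suppose that $\theta=\tau^-$ is positive, and note that $\theta\le1$. From $x'\ge\alpha v^-$ and $w-1\ge d/\alpha$ we get
$$\Lambda_1\ge\mathbb E[dv^-],\qquad\mathbb E[x']\ge\mathbb E[v^-]-\mathbb E[dv^-]\ge\theta-\Lambda_1.$$
Jensen's inequality and the Lipschitz property then give $\Lambda_2\ge\Omega(\theta)-\Lambda_1$. By (15),
$$2\Lambda\ge\mathbb E[dv^-]+\Omega(\theta)\ge\mathbb E\big[dv^-+(\theta-2d)^+;\alpha<1\big].$$
If $d\le\theta/3$, the integrand is at least $\theta/3\ge\theta^2/3$. If $d>\theta/3$, it is at least
$$\tfrac\theta3\,(\theta-|v-\tau|)\ge\tfrac5{18}\theta^2-\tfrac12(v-\tau)^2.$$
Since $\frac5{18}(1-\delta)\ge\frac14$, we conclude that
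$$(\tau^-)^2\le8\Lambda+2\operatorname{Var}v.\tag{18}$$
This bound is trivial when $\tau^-=0$.

By (17) and (18), the right side of (16) is at most
$$-(\kappa-17\eta)\Lambda-(1-c-6\eta)\operatorname{Var}v\le0.$$
Thus (12) holds in this case too. ∎

### E. Proof of Proposition 1

If $\mathbb E[X^{-1/2}]<\infty$, then $T(c)\to0$ as $c\downarrow0$, and Theorem 1 gives $c^\dagger>0$. Otherwise $\mathbb E[\lambda(X);X<c]=\infty$ for every $c$, because $j$ is continuous and positive on $[0,b]$. In that case (8) applies.

Let $c\le\frac18$. If $T(c)>1$, then (2) fails by (10). If $T(c)\le1-\frac85c$, then $\Delta\le\frac14$, and Lemma 1 gives $j(b)\ge(1-\Delta-c)b\ge\frac58b$. Hence
$$j(A)\le\xi(b)=j(b)+\zeta(b)\le j(b)+cb\le\left(1+\tfrac85c\right)j(b).$$
So $\mathbb E[w;\alpha<1]\le(1+\frac85c)T(c)\le1$, which is (2). Theorem 2 gives both conclusions. ∎

### F. Proof of Theorem 3

Let $V_n$ be the maximum of $\sum_{t\le n}\mathbb E[r(G_t)]$ over online policies. It is attained, by backward induction with continuous rewards on compact sets. An $n$-slot policy can be repeated by treating the battery as empty at the start of each block. Hence $\gamma^*(c)=\sup_nV_n/n$.

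Sending $S_t=U_t\sqrt{G_t}$ with such a repeated policy gives a memoryless block channel with $I(U^n;Y^n|X^n)=V_n$. Thus $C_{\rm R}(c)\ge\gamma^*(c)\ge\mathbb E[r(\hat X)]$.

For the converse, let $q_g$ be the density of $\sqrt g\,U+Z$, and put $\psi_g(u)=D(\mathcal N(\sqrt u,1)\|q_g)$. For any code and any online policy $(G_t)$, the test density $\prod_tq_{G_t}(y_t)$ gives
$$I(M;Y^n|X^n)\le\sum_{t=1}^n\mathbb E[\psi_{G_t}(S_t^2)].\tag{19}$$
Let $\zeta_g(s)=\sqrt g\,\mathbb E[\tanh(\sqrt g(s+Z))]$. This is the function $\zeta$ for $A\equiv\sqrt g$, so Lemma 1(b) applies to it with $g$ in place of $c$. With $s=\sqrt u$, differentiation gives
$$\psi_g'(u)=\frac12-\frac{\zeta_g(s)}{2s},\qquad\psi_g''(u)=-\frac1{4s^3}\int_0^sz\,\zeta_g''(z)\,dz.$$
Hence, for $g\le c$,
$$\tfrac12(1-\chi(c))\le\psi_g'\le\tfrac12,\qquad\psi_g''\le c^2/6.\tag{20}$$
Also $\psi_g(g)=r(g)$. Since $1-\mathbb E[\tanh(g+\sqrt gZ)]$ is the minimum mean-square error, $\psi_g'(g)=r'(g)$.

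*Case 1.* Take $G_t=\hat X_t$ and $\beta=\frac12(1-\chi(c))$. Treating $S_t^2\le\hat X_t$ and $S_t^2>\hat X_t$ separately, we obtain from (20)
$$\psi_{\hat X_t}(S_t^2)-r(\hat X_t)+\beta L_t\le\tfrac12(B_t-\hat X_t)\le\tfrac12L_{t-1}\mathbf 1_{\{X_t<c\}}.$$
The right side has mean at most $\beta\,\mathbb E[L_{t-1}]$. Summing and using (19) gives $I(M;Y^n|X^n)\le n\mathbb E[r(\hat X)]$.

*Case 2.* Let $(G_t)$ attain $V_n$, with battery levels $B_t^*$ and leftovers $L_t^*$. Conditionally on $(M,Z^n)$, which is independent of $X^n$, the energies $P_t=S_t^2$ form an online policy. We argue under this conditioning and average at the end. Put $W_t=L_t-L_t^*$.

For $\epsilon\in(0,1)$, consider the policy that leaves $L_t^\epsilon=(1-\epsilon)L_t^*+\epsilon L_t$ in the battery. It spends $(1-\epsilon)G_t+\epsilon P_t+N_t\le c$, where
$$N_t=\min\{L_{t-1}^\epsilon+X_t,c\}-(1-\epsilon)B_t^*-\epsilon B_t\ge0.$$
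The function $\ell\mapsto\mathbb E[\min\{\ell+X,c\}]$ has right derivative $\mathbb P(X<c-\ell)$. By hypothesis, it therefore remains concave on $[0,c]$ after $f_0\ell^2/2$ is added. Consequently
$$\mathbb E[N_t]\ge\tfrac12f_0\,\epsilon(1-\epsilon)\,\mathbb E[W_{t-1}^2].$$
This policy cannot earn more than $V_n$, and $r'\ge r'(c)$ on $[0,c]$. Hence
$$\sum_t\mathbb E\big[r(G_t+\epsilon(P_t-G_t))-r(G_t)+r'(c)N_t\big]\le0.$$
Dividing by $\epsilon$ and letting $\epsilon\downarrow0$, we obtain
$$\sum_t\mathbb E[r'(G_t)(P_t-G_t)]\le-\tfrac12f_0r'(c)\sum_t\mathbb E[W_{t-1}^2].\tag{21}$$
Now $P_t-G_t=(B_t-B_t^*)-W_t$ and $|B_t-B_t^*|\le|W_{t-1}|$. So $\sum_t(P_t-G_t)^2\le4\sum_tW_{t-1}^2+2c^2$. By (20),
$$\psi_g(u)\le r(g)+r'(g)(u-g)+\tfrac{c^2}{12}(u-g)^2.$$
Combining these bounds with (19), (21), and (4) gives
$$I(M;Y^n|X^n)\le V_n+\left(\frac{c^2}3-\frac{f_0r'(c)}2\right)\sum_t\mathbb E[W_{t-1}^2]+\frac{c^4}6\le n\gamma^*(c)+\frac{c^4}6.$$
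In both cases Fano's inequality completes the proof. ∎

## IV. Dependence on the Mean Arrival

Let $\mu=\mathbb E[X]$.

### A. Discrete Distributions

The geometric and Poisson distributions have an atom at zero. By Proposition 1, $C(c)>\underline C(c)$ for every $c>0$.

The situation is different when the receiver observes the arrivals. Suppose that $X\in\{0\}\cup[c,\infty)$ and $p=\mathbb P(X\ge c)$. This is the channel with random battery recharges of [8], and it includes both distributions above when $c\le1$. Theorem 3 gives
$$C_{\rm R}(c)=p\,r(c)\qquad\text{whenever }\chi(c)\le p.$$

### B. Continuous Distributions

*Uniform distribution on $[0,2\mu]$.* Here $T(c)=c/\mu$ for $c\le2\mu$. If $\mu\ge4$, Theorem 1 determines $C(c)$ for all $c\le1$. If $\mu<\frac18$, Proposition 1 gives
$$\frac{\mu}{1+\frac85\mu}\le c^\dagger\le\mu.$$

*Exponential distribution.* Here $T(c)=\sqrt{\pi c/\mu}\,\operatorname{erf}(\sqrt{c/\mu})\le2c/\mu$. If $\mu\ge8$, Theorem 1 determines $C(c)$ for all $c\le1$. As $\mu\downarrow0$, Proposition 1 gives
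$$c^\dagger\sim a^*\mu,\qquad\text{where }\sqrt{\pi a^*}\operatorname{erf}(\sqrt{a^*})=1,\quad a^*\approx0.602.$$
The threshold found in [1] for the reward $\frac12\log(1+x)$ is asymptotic to $\mu\log(1/\mu)$. So, without side information at the receiver, the power control model overstates the range of optimality of greedy transmission by an unbounded factor.

Now let the receiver observe the exponential arrivals. By (20), $r'(x)\ge\frac12(1-x)$. Hence case 2 of Theorem 3 applies if
$$c\le\tfrac13\qquad\text{and}\qquad e^{-c/\mu}\ge2\mu c^2,$$
and (3) fails if
$$\frac1{1+c}<1-\mu-e^{-c/\mu}.$$
When all three inequalities hold,
$$C_{\rm R}(c)=\gamma^*(c)>\mathbb E[r(\hat X)].$$
This happens, for example, when $\mu=0.05$ and $0.15\le c\le0.25$. It also happens for $c=a\mu\log(1/\mu)$ with any fixed $a\in(1,3)$ and all sufficiently small $\mu$. For fixed $a<1$ and small $\mu$, case 1 applies instead. Asymptotically, the capacity is thus determined up to three times the threshold of the greedy policy.

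## V. Conclusion

We have determined the capacity of the finite-battery Gaussian energy harvesting channel in explicit low-battery regimes. Without side information at the receiver, it has a single-letter form, and for $c\le\frac18$ we have characterized exactly when this form holds. With side information, it coincides with the value of an online power control problem, including in cases where the optimal policy stores energy.

The capacity outside these regimes remains open. The constants $2$ and $\frac18$ come from our estimates and are not claimed to be the best possible. Some restriction on $c$ is unavoidable, since antipodal signaling carries at most one bit per slot.

## Appendix A: Proof of Lemma 1

For a bounded input $S$, the posterior law given $S+Z=y$ is an exponential family in $y$. Hence
$$\frac d{dy}\mathbb E[W\mid S+Z=y]=\operatorname{Cov}(W,S\mid S+Z=y)\tag{22}$$
for bounded $W$ independent of the noise. Likewise, the successive derivatives of the posterior mean are the posterior cumulants.

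(a) A random variable in $[0,b]$ has variance at most $c/4$. This gives the bounds on $\xi$ and $\xi'$. By monotonicity, $\xi(b)\ge\mathbb E[\xi(A)]=\mathbb E[A]$.

(b) The function $m_0(y)=\mathbb E[A\tanh(Ay)\mid UA+Z=y]$ is odd, and $0\le m_0(y)\le b\tanh(by)$ for $y\ge0$. Since
$$\zeta(a)=\int_0^\infty m_0(y)\,[\varphi(y-a)-\varphi(y+a)]\,dy$$
and the bracket is nonnegative, $0\le\zeta(a)\le b\,\mathbb E[\tanh(b(a+Z))]$. The right side vanishes at $a=0$. Its derivative $c\,\mathbb E[\operatorname{sech}^2(b(a+Z))]$ is largest at $a=0$, because $\operatorname{sech}^2$ and $\varphi$ are both even and unimodal. Thus $\zeta(a)\le\chi(c)a$.

A random variable in $[-b,b]$ has central moments satisfying $\mu_2\le c$ and $\mu_2^2\le\mu_4\le4c\mu_2$. So its fourth cumulant $\mu_4-3\mu_2^2$ has absolute value at most $2c^2$. Therefore $0\le\zeta'\le c$ and $|\zeta'''|\le2c^2$. Finally, $\zeta''(0)=0$ because $\zeta$ is odd.

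(c) Let $\pi(y)=p_A(-y)/(2q(y))$ and $\Sigma(y)=m_+(y)+m_+(-y)>0$. Then
$$m_0(y)=(1-\pi(y))\,m_+(y)-\pi(y)\,m_+(-y),$$
so $m_+-m_0=\pi\Sigma>0$. The function $\log(p_A(y)/p_A(-y))$ has derivative $\Sigma$, so $\pi$ is decreasing. Moreover,
$$\Sigma'(y)\le m_+'(y)\le\mathbb E[A^2\mid A+Z=y]\le b\,m_+(y)\le b\,\Sigma(y).$$
Hence $(\pi\Sigma)'\le b\,\pi\Sigma$. Averaging at $y=a+Z$ proves (c). ∎

## Appendix B: Proof of Lemma 2

Let $V=S-A$. For $t\in[0,1]$, let $S_t=A+tV\in[0,b]$, and let $H(t)$ be the differential entropy of $Y=S_t+Z$. We compute $H''$. Related Hessian formulas for linear Gaussian channels appear in [17].

Write $p$ for the density of $Y$, and put $l=\log p$ and $v_n(y)=\mathbb E[V^n\mid Y=y]$. Then
$$\partial_tp=-(pv_1)',\qquad\partial_t^2p=(pv_2)'',\qquad l''(y)=\operatorname{Var}(S_t\mid Y=y)-1.$$
All variables other than $Z$ are bounded, so the Gaussian decay of $p$ justifies the differentiations and integrations by parts below. First,
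$$H'(t)=-\int pv_1l'=-\mathbb E[V\,l'(Y)],\tag{23}$$
and
$$H''(t)=-\int pv_2l''-\int p\,(v_1'+v_1l')^2.$$
Since $\int(v_1^2)'pl'=-\int pv_1^2(l'^2+l'')$, the last integral equals $\int pv_1'^2-\int pv_1^2l''$. Using (22), we obtain
$$H''(t)=\mathbb E\big[\operatorname{Var}(V|Y)\,(1-\operatorname{Var}(S_t|Y))\big]-\mathbb E\big[\operatorname{Cov}(V,S_t|Y)^2\big].$$
Let $\mathcal V=\mathbb E[\operatorname{Var}(V|Y)]$. Since $\operatorname{Var}(S_t|Y)\le c/4$, the Cauchy–Schwarz inequality gives
$$\mathbb E[v_1'(Y)^2]=\mathbb E[\operatorname{Cov}(V,S_t|Y)^2]\le\tfrac c4\mathcal V,\qquad H''(t)\ge\left(1-\tfrac c2\right)\mathcal V.$$

The Brascamp–Lieb inequality [18] states that if $Y$ has density $e^l$ with $-l''\ge\varrho>0$, then $\operatorname{Var}f(Y)\le\mathbb E[f'(Y)^2]/\varrho$. Applying it with $\varrho=1-c/4$ and $f=v_1$ yields
$$\operatorname{Var}V=\mathcal V+\operatorname{Var}v_1(Y)\le\frac{\mathcal V}{1-c/4}.$$
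Hence $H''(t)\ge(1-\frac c2)(1-\frac c4)\operatorname{Var}V$ on $[0,1]$.

Finally, $F(S_t)=\mathbb E[k(S_t)]-H(t)$. By (23) and (6), $-H'(0)=\mathbb E[V(j(A)-k'(A))]$. Taylor's formula for $H$ now proves the lemma. ∎
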